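\documentclass[11pt]{amsart}
\usepackage{amsmath, amscd, amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\ts}{\tilde{s}}
\newcommand{\tsig}{\tilde{\sigma}}
\newcommand{\ih}{I\!H}
\newcommand{\ug}{{\underline{\gamma}}}
\newcommand{\mgn}{\overline{M}_{g,n}}
\newcommand{\vl}{^{\mathrm{vir}}_{\mathrm{loc}}}
\newcommand{\cyc}[1]{[\![#1]\!]}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assu}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title{An Euler class for quantum singularity theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

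\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chang, Kiem and Li that their algebraic virtual cycles induce the Kiem-Li cohomological field theory of a quasi-homogeneous singularity. Both constructions are cap products with one Euler class, and the theorem follows from the projection formula.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

In this paper, we reprove the comparison theorem of Chang, Kiem and Li \cite[Theorem 5.1]{CKL} for Fan-Jarvis-Ruan-Witten (FJRW) invariants, in all sectors, by expressing its two sides through the Euler class of a single continuous section.

\subsection{Background and motivation}

Witten \cite{Witt} proposed to attach invariants to a quasi-homogeneous singularity $w$ by counting the solutions of
\begin{equation}\label{witten}
\bar\partial x_i+\overline{\partial_iw(x)}=0
\end{equation}
on spin curves. Fan, Jarvis and Ruan \cite{FJR} carried this out analytically, and Polishchuk and Vaintrob \cite{PV} found an algebraic counterpart based on matrix factorizations. For narrow sectors, Chang, Li and Li \cite{CLL} turned the second term of \eqref{witten} into a cosection and applied the localization of \cite{KLc}.

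The last approach has two extensions to broad sectors. Both start from a stack $Y$, smooth over an affine cone $Z$, and a vector bundle $E$ of rank $r$ on $Y$ with a section $s$ and a cosection $\sigma$ such that $\sigma\circ s=0$. The common zero locus $S$ of $s$ and $\sigma$ is the moduli space of rigidified spin curves. Kiem and Li \cite{KLq} define a Gysin map $s^!_\sigma:\ih_*(Y)\to H_*(S)$ and obtain a cohomological field theory $\Omega_{g,n}$. Chang, Kiem and Li \cite{CKL} resolve $Z$, construct an algebraic virtual cycle over the resolution, and use it as the kernel of an integral transformation $\Omega'_{g,n}$. Their main theorem is
\begin{equation}\label{goal}
\Omega'_{g,n}=\Omega_{g,n}.
\end{equation}

The map $s^!_\sigma$ is defined by blowing up the zeros of $\sigma$ and breaking a homology class into two pieces, and it is a theorem that the choices do not matter \cite[Theorem 3.2]{KLq}. The proof of \eqref{goal} in \cite{CKL} builds on that theorem. By making compatible choices, it shows in turn that the Gysin map recovers the virtual cycle, commutes with cap products on intersection homology, and commutes with proper pushforwards \cite[Propositions 4.5, 5.2 and 5.3]{CKL}.

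\subsection{Comparison by an Euler class}

We put the complex conjugation of \eqref{witten} back. A Hermitian metric on $E$ converts $\sigma$ into a continuous section $\sigma^\dagger$ of $E$, and $\sigma\circ s=0$ says that $\sigma^\dagger$ is orthogonal to $s$. So $s+\sigma^\dagger$ vanishes exactly on $S$, and it has an Euler class
\[ \be=e(E,s+\sigma^\dagger)\in H^{2r}(Y,Y-S), \]
however singular $Y$ may be. A fiberwise computation (Lemma \ref{key}) shows that the blowup formula for cosection localization is the cap product with $\be$. Since $\be$ is a cohomology class, it pulls back to the resolution, and \eqref{goal} becomes the projection formula.

This one lemma replaces both the independence of choices in \cite[Theorem 3.2]{KLq} and \cite[Propositions 5.2 and 5.3]{CKL}. Our proof of \eqref{goal} uses only the definitions of its two sides and the standard facts in \S\ref{S1.4}. As in \cite{CKL}, the axioms of a cohomological field theory then pass from $\Omega_{g,n}$ to $\Omega'_{g,n}$.

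The idea of computing cosection localization by a nonholomorphic section is not new. For algebraic cycles it appears in \cite[Appendix A]{KLc}, and its relation to \eqref{witten} is explained in \cite{CLL}. One may also regard $s+\sigma^\dagger$ as the real part of the isotropic section $(s,\sigma)$ of $E\oplus E^\vee$. Euler classes of such real parts were compared with algebraic classes by Oh and Thomas \cite{OT} (see also \cite{KORT}), and by Savvas \cite{Sav}, who uses a blowup formula of Kiem and Park \cite{KP}. In Chow theory, Kim and Oh \cite{KO} express cosection localization by a localized Chern character. Accordingly, we claim no novelty for the formula for the virtual cycle in Theorem \ref{cap}(2). What we add is that the same class computes the Gysin map of \cite{KLq} on topological cycles in a singular space, and that this proves \eqref{goal}.

\subsection{Layout}

We fix the geometric setting in \S\ref{S2}, and state the definitions of $\Omega'_{g,n}$ and $\Omega_{g,n}$ in \S\ref{S3} and \S\ref{S4}. The proof is in \S\ref{S5}.

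\subsection{Notation and convention}\label{S1.4}

A stack is a separated Deligne-Mumford stack of finite type over $\CC$. We write $H_*$ for Borel-Moore homology and $H^*_A(Y)$ for $H^*(Y,Y-A)$, with complex coefficients. The natural map from middle perversity intersection homology is $\epsilon_Y:\ih_*(Y)\to H_*(Y)$. Fundamental classes are $\cyc{Y}\in A_*(Y)$ and $[Y]=h\cyc{Y}\in H_*(Y)$, where $h$ is the cycle class map. Restrictions of bundles, cohomology classes and proper maps to closed substacks are usually left implicit.

We use four standard facts. See \cite[Chapter IX]{Iver}, \cite[\S\S9--10]{MS} and \cite[Chapter 19]{Fulton}, and see \cite[\S2]{KLq} for a summary which covers stacks.

\begin{enumerate}
\item[(F1)] The cap product $H_i(Y)\otimes H^k_A(Y)\to H_{i-k}(A)$, for $A$ closed, satisfies $(\xi\cap a)\cap a'=\xi\cap(a\cup a')$. For proper $f$ we have the projection formula $f_*(\xi\cap f^*a)=f_*\xi\cap a$.

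\item[(F2)] A continuous section $u$ of an oriented real vector bundle $V$ on $Y$ has an Euler class $e(V,u)\in H^{\mathrm{rank}\,V}_{u^{-1}(0)}(Y)$, the pullback of the Thom class by $u$. It commutes with pullbacks, changes sign with the orientation, and satisfies
\[ e(V_1\oplus V_2,(u_1,u_2))=e(V_1,u_1)\cup e(V_2,u_2). \]
Complex bundles carry their complex orientations.

\item[(F3)] The map $h$ commutes with proper pushforwards. If $V$ and $u$ are algebraic, the refined Gysin map $u^!:A_*(Y)\to A_*(u^{-1}(0))$ satisfies $h(u^!c)=h(c)\cap e(V,u)$. Recall that $u^!\cyc{Y}=0^!_V\cyc{C_{u^{-1}(0)/Y}}$ for $Y$ of pure dimension, where $C$ denotes the normal cone.

\item[(F4)] Pullback by a smooth morphism $\bq:Y\to Z$ commutes with $\epsilon$, and with proper pushforwards in fiber squares. If $Z$ is smooth, then $\bq^*([Z]\cap\alpha)=[Y]\cap\bq^*\alpha$.
\end{enumerate}

\section{Spin curves and cosections}\label{S2}

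In this section, we collect the data shared by the two constructions. Fuller accounts are in \cite[\S2]{CKL} and \cite[\S4]{KLq}.

\subsection{Hypersurface singularities and insertions}\label{S2.1}

Let $w:\CC^N\to\CC$ be a nondegenerate quasi-homogeneous polynomial of degree $d$ with weights $d_1,\dots,d_N$. Let $G$ be a group of diagonal symmetries of $w$ which contains $(e^{2\pi id_1/d},\dots,e^{2\pi id_N/d})$. For $\gamma\in G$, let $w_\gamma$ be the restriction of $w$ to the fixed subspace $\CC^{N_\gamma}$. The state space is
\[ \cH=\bigoplus_{\gamma\in G}\cH_\gamma,\qquad
\cH_\gamma=H^{N_\gamma}\bigl(\CC^{N_\gamma},\{\mathrm{Re}\,w_\gamma\gg0\}\bigr)^G. \]
Fix $\ug=(\gamma_1,\dots,\gamma_n)\in G^n$, and put
\[ \cH_\ug=\bigotimes_j\cH_{\gamma_j},\qquad m=\sum_jN_{\gamma_j},\qquad
Z=\Bigl\{\sum_jw_{\gamma_j}(z_j)=0\Bigr\}\subset\prod_j\CC^{N_{\gamma_j}}. \]

Suppose $m\ge2$. Then $Q=[(Z-0)/\CC^*]$ is smooth, and the weighted blowup $Z'$ of $Z$ at $0$ is the total space of $\sO_Q(-1)$. The projection $b:Z'\to Z$ is proper, and is an isomorphism over $Z-0$. Both theories read their insertions through the Thom-Sebastiani embedding
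\[ \cH_\ug\subset H^{m-2}_{\mathrm{prim}}(Q)\cong\ih_m(Z), \]
where the isomorphism sends a class to the cone over a Poincar\'e dual cycle \cite[\S2.5]{KLq}. Thus an element of $\cH_\ug$ has two forms,
\[ v\in\ih_m(Z)\qquad\text{and}\qquad\alpha\in H^{m-2}(Q)=H^{m-2}(Z'). \]
They are related by
\begin{equation}\label{insertion}
\epsilon_Z(v)=b_*([Z']\cap\alpha).
\end{equation}
Indeed, both sides restrict on $Z-0$ to the Poincar\'e dual of $\alpha|_{Z-0}$, and $H_m(Z)\to H_m(Z-0)$ is injective because $H_m(\{0\})=0$.

If $m=1$, then $\cH_\ug=0$ and there is nothing to compare. If $m=0$ (the narrow case), then $Z'=Z$ is a point, $v$ and $\alpha$ are the same scalar, and \eqref{insertion} holds trivially.

\subsection{Spin curves with sections}\label{S2.2}

For $2g-2+n>0$, let $S$ be the smooth proper stack of rigidified stable $G$-spin curves of genus $g$ and type $\ug$. Let $L_1,\dots,L_N$ be the spin bundles on its universal curve $\pi:\mathcal{C}\to S$, and let $\chi(L_i)$ be their fiberwise Euler characteristics. The forgetful map $\mathrm{st}:S\to\mgn$ gives
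\begin{equation}\label{st}
\frac{(-1)^{\sum_i\chi(L_i)}}{\deg\mathrm{st}}\,\mathrm{st}_*:H_*(S)\lra H_*(\mgn)\cong H^*(\mgn).
\end{equation}

The construction of \cite[\S4.2]{PV} provides a resolution $[M\to M^1]$ of $R\pi_*(\bigoplus_iL_i)$ by vector bundles and a smooth morphism $M\to\CC^m$. Let
\[ \bq:Y=M\times_{\CC^m}Z\lra Z \]
be the induced smooth morphism. Let $E$ be the pullback of $M^1$ to $Y$, and let $s$ be its section given by the differential. The same construction provides a cosection $\sigma:E\to\sO_Y$ with $\sigma\circ s=0$, such that the common zero locus of $s$ and $\sigma$ has support $S$.

The stack $Y$ is normal for $m=0$ and for $m\ge3$. For $m=2$ we follow \cite{CKL}: we replace $Z$ by its normalization, pull back all the data, and push forward to the original $S$ before applying \eqref{st}. The proof of \eqref{insertion} is unchanged, with $0$ standing for the finite preimage of the origin.

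The structure that matters is the following, which is preserved by any base change.

\begin{assu}\label{assu}
A vector bundle $E$ of rank $r$ on a stack $Y$ is given, with a section $s$ and a cosection $\sigma:E\to\sO_Y$ such that $\sigma\circ s=0$. We put $X=s^{-1}(0)$, $\fZ=\sigma^{-1}(0)$ and $S=X\cap\fZ$, and write $\jmath:\fZ\to Y$ for the inclusion.
\end{assu}

\begin{defi}[\cite{KLc,KLq}]\label{reg}
A proper morphism $\rho:\tY\to Y$ is \emph{$\sigma$-regularizing} if it is an isomorphism over $Y-\fZ$ and
\[ \rho^*\sigma=t\cdot\tsig, \]
where $t$ is the canonical section of $\sO(D)$ for an effective Cartier divisor $D\subset\tY$ and $\tsig:\rho^*E\to\sO(-D)$ is surjective.
\end{defi}

The blowup along $\fZ$ is an example. Given $\rho$, we write $F=\ker\tsig$, $\ts=\rho^*s$ and $\tX=\rho^{-1}(X)$. Since $t\cdot\tsig(\ts)=0$ and $t$ is not a zero divisor, $\ts$ is a section of the subbundle $F$.

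\section{Algebraic virtual cycles and integral transformations}\label{S3}

In this section, we state the definition of $\Omega'_{g,n}$ from \cite[\S3]{CKL}.

\subsection{The localized virtual cycle}

Suppose that $Y$ in Assumption \ref{assu} is smooth. Then $[T_Y|_X\to E|_X]$ is a perfect obstruction theory for $X$, and $\sigma$ induces a cosection of its obstruction sheaf. The cone $C_{X/Y}\subset E|_X$ is supported in the locus $E(\sigma)$ of vectors killed by $\sigma$. Let $\rho$ be the blowup along $\fZ$, and write
\begin{equation}\label{conesplit}
\cyc{C_{X/Y}}=\rho_*\tilde c+c_0\ \text{ in }A_*(E(\sigma)),\qquad
\tilde c\in A_*(F|_{\tX}),\quad c_0\in A_*(E|_S),
\end{equation}
with $\tilde c$ equal to $\cyc{C_{X/Y}}$ over $X-S$. The localized virtual cycle of \cite{KLc} is given, for any such decomposition, by
\begin{equation}\label{virdef}
\cyc{X}\vl=-\rho_*\bigl(t^!\,0^!_F\,\tilde c\bigr)+0^!_E\,c_0\in A_*(S).
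\end{equation}
Here $t^!$ is the intersection with $D$. We put $[X]\vl=h\cyc{X}\vl$.

\subsection{The integral transformation}

In the setting of \S\ref{S2.2}, form the fiber square
\begin{equation}\label{square}
\begin{CD}
Y' @>{f}>> Y\\
@V{\bq'}VV @VV{\bq}V\\
Z' @>{b}>> Z
\end{CD}
\end{equation}
and mark pullbacks by $f$ with a prime. The stack $Y'$ is smooth, so we have $[X']\vl\in H_*(S')$. With $p=f|_{S'}:S'\to S$ and $q=\bq'|_{S'}:S'\to Z'$, set
\[ \Phi:H^*(Z')\lra H_*(S),\qquad\Phi(\alpha)=p_*\bigl([X']\vl\cap q^*\alpha\bigr). \]

\begin{defi}\label{omegaprime}
The map $\Omega'_{g,n}:\cH^{\otimes n}=\bigoplus_\ug\cH_\ug\to H^*(\mgn)$ sends an element of $\cH_\ug$, in its form $\alpha$, to the image of $\Phi(\alpha)$ under \eqref{st}.
\end{defi}

\section{Quantum singularity theories by localized Gysin maps}\label{S4}

In this section, we state the definition of $\Omega_{g,n}$ from \cite{KLq}.

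Suppose that $Y$ in Assumption \ref{assu} is normal, and let $\xi\in\ih_i(Y)$. Kiem and Li choose a $\sigma$-regularizing morphism $\rho$ and a decomposition
\begin{equation}\label{split}
\epsilon_Y(\xi)=\rho_*\zeta+\jmath_*\eta,\qquad\zeta\in H_i(\tY),\quad\eta\in H_i(\fZ),
\end{equation}
which is possible by \cite[Lemma 2.2]{KLq}. They then set
\begin{equation}\label{gysindef}
s^!_\sigma(\xi)=-\rho_*\bigl(\zeta\cap e(F,\ts)\cap e(\sO(D),t)\bigr)+\eta\cap\jmath^*e(E,s)\in H_{i-2r}(S).
\end{equation}
We will not assume that this is independent of the choices. That will follow from Theorem \ref{cap}.

\begin{defi}\label{omega}
The map $\Omega_{g,n}:\cH^{\otimes n}\to H^*(\mgn)$ sends an element of $\cH_\ug$, in its form $v$, to the image of $s^!_\sigma(\bq^*v)$ under \eqref{st}.
\end{defi}

\begin{theo}[{\cite[Theorem 4.5]{KLq}}]\label{cohft}
The maps $\Omega_{g,n}$, for $2g-2+n>0$, form a cohomological field theory with unit on $\cH$.
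\end{theo}

This theorem plays no part in the proof of the equality \eqref{goal}.

\section{Comparison}\label{S5}

In this section, we prove the theorem of Chang, Kiem and Li.

\begin{theo}\label{main}
For all $(w,G)$ and all $g,n$ with $2g-2+n>0$, we have $\Omega'_{g,n}=\Omega_{g,n}$. Consequently the maps $\Omega'_{g,n}$, defined by the algebraic kernels $\cyc{X'}\vl$, form a cohomological field theory with unit.
\end{theo}

We first define the Euler class. Under Assumption \ref{assu}, choose a continuous Hermitian metric on $E$, linear in the first variable. One exists by a partition of unity on the coarse moduli space. Let $\phi\mapsto\phi^\dagger$ be the conjugate linear isomorphism $E^\vee\to E$ defined by $\langle x,\phi^\dagger\rangle=\phi(x)$. Since $\langle s,\sigma^\dagger\rangle=\sigma\circ s=0$, we have
\[ |s+\sigma^\dagger|^2=|s|^2+|\sigma^\dagger|^2. \]
Hence the zero set of $s+\sigma^\dagger$ is $S$, and (F2) gives a class
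\begin{equation}\label{euler}
\be=e(E,s+\sigma^\dagger)\in H^{2r}_S(Y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Give $E'=f^*E$ the pullback metric, so that the class \eqref{euler} of $Y'$ is $f^*\be$. By Theorem \ref{cap} below,
\begin{equation}\label{two}
s^!_\sigma(\xi)=\epsilon_Y(\xi)\cap\be\qquad\text{and}\qquad[X']\vl=[Y']\cap f^*\be.
\end{equation}
Let $v$ and $\alpha$ be the two forms of an element of $\cH_\ug$. As $\be$ has even degree,
\begin{align*}
\Phi(\alpha)&=p_*\bigl(([Y']\cap{\bq'}^*\alpha)\cap f^*\be\bigr)&&\text{by \eqref{two} and (F1)}\\
&=f_*([Y']\cap{\bq'}^*\alpha)\cap\be&&\text{by the projection formula}\\
&=\bq^*b_*([Z']\cap\alpha)\cap\be&&\text{by (F4) for \eqref{square}}\\
&=\epsilon_Y(\bq^*v)\cap\be&&\text{by \eqref{insertion} and (F4)}\\
&=s^!_\sigma(\bq^*v)&&\text{by \eqref{two}.}
\end{align*}
Applying \eqref{st} gives $\Omega'_{g,n}=\Omega_{g,n}$. The second assertion now follows from Theorem \ref{cohft}.
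\end{proof}

Both formulas in \eqref{two} come from the following lemma.

\begin{lemm}\label{key}
Under Assumption \ref{assu}, let $\rho:\tY\to Y$ be $\sigma$-regularizing. For all $\zeta\in H_*(\tY)$ and $\eta\in H_*(\fZ)$,
\[ -\rho_*\bigl(\zeta\cap e(F,\ts)\cap e(\sO(D),t)\bigr)+\eta\cap\jmath^*e(E,s)
=(\rho_*\zeta+\jmath_*\eta)\cap\be. \]
\end{lemm}

\begin{proof}
The map $\ell\mapsto\ell\cdot\tsig$ identifies $\sO(D)$ with the annihilator of $F$ in $\rho^*E^\vee$, and $\dagger$ carries this annihilator onto $F^\perp$. So
\[ F\oplus\sO(D)\lra\rho^*E,\qquad(x,\ell)\longmapsto x+(\ell\cdot\tsig)^\dagger \]
is an isomorphism of real vector bundles. It is complex linear on $F$ and conjugate linear on the line bundle $\sO(D)$, so it reverses orientation. It sends $(\ts,t)$ to $\rho^*(s+\sigma^\dagger)$. By (F2),
\[ \rho^*\be=-\,e(F,\ts)\cup e(\sO(D),t). \]
On $\fZ$ we have $\sigma^\dagger=0$, so $\jmath^*\be=\jmath^*e(E,s)$. The left side of the asserted identity is therefore $\rho_*(\zeta\cap\rho^*\be)+\eta\cap\jmath^*\be$. This equals the right side by the projection formula for $\rho$ and $\jmath$.
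\end{proof}

\begin{theo}\label{cap}
Under Assumption \ref{assu}, the following hold in $H_*(S)$.
\begin{enumerate}
\item If $Y$ is normal and $\xi\in\ih_*(Y)$, then $s^!_\sigma(\xi)=\epsilon_Y(\xi)\cap\be$ for every choice of $\rho$, $\zeta$ and $\eta$ in \eqref{split}.
\item If $Y$ is smooth, then $[X]\vl=[Y]\cap\be$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) Substitute \eqref{split} and \eqref{gysindef} in Lemma \ref{key}.

(2) We lift the normal cone to the blowup $\rho$ along $\fZ$, as is done in the proof of \cite[Proposition 4.5]{CKL}. Let $Y_0\subset\fZ$ be the union of the connected components of $Y$ on which $\sigma$ vanishes identically. Then $\tY\to Y-Y_0$ is proper and birational, so $[Y]=\rho_*[\tY]+\jmath_*[Y_0]$. Likewise we have an equality of cycles
\[ \cyc{C_{X/Y}}=\rho_*\cyc{C_{\tX/\tY}}+\cyc{C_{X\cap Y_0/Y_0}}. \]
Indeed, $\cyc{C_{X/Y}}$ is the divisor of the coordinate $\lambda$ on the closure in $E\times\CC$ of the graph of $\lambda^{-1}s$, and similarly for $\ts$ \cite[Remark 5.1.1]{Fulton}. A proper birational map pushes the divisor of $\lambda$ to the divisor of $\lambda$ \cite[Proposition 1.4]{Fulton}. Both statements can be checked on an \'etale atlas of $Y$.

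Since $\ts$ is a section of $F$, the cone $C_{\tX/\tY}$ lies in $F|_{\tX}$. So we have a decomposition \eqref{conesplit}, for which \eqref{virdef} reads
\[ \cyc{X}\vl=-\rho_*\bigl(t^!\,\ts^!\cyc{\tY}\bigr)+s^!\cyc{Y_0}, \]
with $\ts^!$ taken in $F$. By (F3), its image under $h$ is the left side of Lemma \ref{key} for $\zeta=[\tY]$ and $\eta=[Y_0]$. The right side is $[Y]\cap\be$.
\end{proof}

\begin{rema}
The computation proving Theorem \ref{main} gives $\Phi(\alpha)=s^!_\sigma(\bq^*v)$ for any proper morphism $b:Z'\to Z$ with $Z'$ smooth, and for any $v\in\ih_*(Z)$ and $\alpha\in H^*(Z')$ satisfying \eqref{insertion}. This includes \cite[Theorem 5.4]{CKL}, where $b$ is birational. Also, $\be$ does not depend on the metric, because any two metrics are joined by a segment. Thus $\xi\mapsto\xi\cap\be$ is a canonical localized Gysin map on all of $H_*(Y)$, for any $Y$ as in Assumption \ref{assu}, whether or not a decomposition \eqref{split} exists.
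\end{rema}

\begin{thebibliography}{99}

\bibitem{CKL} H.-L. Chang, Y.-H. Kiem and J. Li, \emph{Algebraic virtual cycles for quantum singularity theories}, arXiv:1806.00216. Numbering refers to the version dated October 30, 2018.

\bibitem{CLL} H.-L. Chang, J. Li and W.-P. Li, \emph{Witten's top Chern class via cosection localization}, Invent. Math. \textbf{200} (2015), 1015--1063.

\bibitem{FJR} H. Fan, T. Jarvis and Y. Ruan, \emph{The Witten equation, mirror symmetry, and quantum singularity theory}, Ann. of Math. (2) \textbf{178} (2013), 1--106.

\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{Iver} B. Iversen, \emph{Cohomology of sheaves}, Springer, 1986.

\bibitem{KLc} Y.-H. Kiem and J. Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. \textbf{26} (2013), 1025--1050; arXiv:1007.3085.

\bibitem{KLq} Y.-H. Kiem and J. Li, \emph{Quantum singularity theory via cosection localization}, J. Reine Angew. Math. \textbf{766} (2020), 73--107; arXiv:1806.00116.

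\bibitem{KP} Y.-H. Kiem and H. Park, \emph{Localizing virtual cycles for Donaldson-Thomas invariants of Calabi-Yau 4-folds}, arXiv:2012.13167.

\bibitem{KO} B. Kim and J. Oh, \emph{Localized Chern characters for 2-periodic complexes}, arXiv:1804.03774.

\bibitem{KORT} M. Kool, J. Oh, J. V. Rennemo and R. P. Thomas, \emph{A Hopf index for isotropic sections of orthogonal bundles}, arXiv:2502.13050.

\bibitem{MS} J. Milnor and J. Stasheff, \emph{Characteristic classes}, Princeton University Press, 1974.

\bibitem{OT} J. Oh and R. P. Thomas, \emph{Complex Kuranishi structures and counting sheaves on Calabi-Yau 4-folds, II}, preprint, 2023.

\bibitem{PV} A. Polishchuk and A. Vaintrob, \emph{Matrix factorizations and cohomological field theories}, J. Reine Angew. Math. \textbf{714} (2016), 1--122.

\bibitem{Sav} M. Savvas, \emph{Cosection localization for d-manifolds and $(-2)$-shifted symplectic derived schemes, revisited}, arXiv:2309.03066.

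\bibitem{Witt} E. Witten, \emph{Algebraic geometry associated with matrix models of two-dimensional gravity}, in Topological methods in modern mathematics, Publish or Perish, 1993, 235--269.

\end{thebibliography}

\end{document}
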